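\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\newcommand{\kk}{k}
\newcommand{\rep}{\widehat{\Lambda}}
\newcommand{\Nak}{\widehat{\nu}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dual}{\mathbb D}
\newcommand{\tK}{\widetilde K}
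\newcommand{\sHom}{\underline{\Hom}}

\title[Non-orbit $d$-representation-finite algebras]
{Non-orbit $d$-representation-finite\\ symmetric algebras for every $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For every $d\geq2$ and every algebraically closed field we give
  infinitely many $d$-representation-finite symmetric algebras that are
  not orbit algebras of repetitive categories. We also give infinitely
  many self-injective examples, symmetric when $d\geq3$, that are not
  even stably equivalent of Morita type to an orbit algebra. Thus a
  question of Darp\"o and Iyama has a negative answer for every
  $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional algebra is $d$-representation-finite if it has a
$d$-cluster-tilting module, meaning a module $M$ with
\[
  \add M=\{X:\Ext^{i}(M,X)=0\text{ for }0<i<d\}
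  =\{X:\Ext^{i}(X,M)=0\text{ for }0<i<d\}.
\]
For $d=1$ this is finite representation type. By Riedtmann's
classification, over an algebraically closed field of characteristic
other than two, the basic connected non-simple self-injective algebras
of finite type are orbit algebras of repetitive categories
(see~\cite[Theorem~1.1]{DI}). Darp\"o and Iyama~\cite{DI} extended the
orbit construction to all $d$ and asked whether it remains exhaustive in
characteristic zero. Kringeland~\cite{K} showed that it does not for
$d=3$, by checking two symmetric algebras with a computer.

We settle the question for every $d\geq2$, and show that the answer does
not change when algebras are considered up to derived equivalence or
stable equivalence of Morita type.

\begin{maintheorem}\label{thm:main}
  Let $\kk$ be an algebraically closed field of any characteristic and
  let $d\geq2$.
  \begin{enumerate}
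  \item There are infinitely many $d$-representation-finite symmetric
    $\kk$-algebras that are not Morita equivalent to an orbit algebra of
    a repetitive category.
  \item There are infinitely many $d$-representation-finite
    self-injective $\kk$-algebras that are neither derived equivalent
    nor stably equivalent of Morita type to such an orbit algebra. For
    $d\geq3$ they can be chosen symmetric.
  \end{enumerate}
  In both parts the algebras are connected and have arbitrarily many
  simple modules.
\end{maintheorem}

We do not know whether the algebras in (2) can be chosen symmetric when
$d=2$.

The proof uses three families and no computer calculations. For $d\geq3$
we deform a higher preprojective algebra into a symmetric algebra $A$,
keeping the cluster-tilting module and destroying all non-trivial
gradings. For $d=2$ we prove (2) with a double cover $B$ of a weighted
surface algebra, and (1) with a tilt $C$ of a mesh algebra. The idea
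that the grading of an orbit algebra gives an obstruction comes
from~\cite{K}; we use tori of automorphisms in place of the traces of
derivations used there. Building cluster-tilting modules over weighted
surface algebras from simple and uniserial modules goes back to
Erdmann~\cite{Erdmann} and~\cite{K}, who consider $d=3$.

\section{The algebras \texorpdfstring{$A$, $B$ and $C$}{A, B and C}}
\label{sec:algebras}

We work with finite-dimensional right modules, read paths from left to
right, and put $\dual=\Hom_{\kk}(-,\kk)$. A linear form $\lambda$ on an
algebra is symmetrizing if the pairing $\lambda(pq)$ is symmetric and
non-degenerate. The Segre product of graded algebras $\Gamma,\Gamma'$ is
$\bigoplus_i\Gamma_i\otimes\Gamma'_i$. The algebras $A$ and $C$ depend
on an even integer $\ell\geq10$, and we put $n=2\ell-1$.

We first need an auxiliary family. Let $\Pi$ be the preprojective
algebra of type $\mathbb A_n$, with arrows $a_i\colon i\to i+1$ and
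$b_i\colon i+1\to i$ for $1\leq i<n$, and relations
$a_ib_i=b_{i-1}a_{i-1}$ for $1\leq i\leq n$. Undefined terms are read as
zero. Parallel paths of the same length are equal in $\Pi$, and a path
from $r$ with $p$ arrows of type $a$ and $q$ of type $b$ is non-zero
exactly when
\begin{equation}\label{eq:mesh}
  p\leq n-r\quad\text{and}\quad q\leq r-1.
\end{equation}
Give degree $0$ to the arrows pointing towards the middle vertex $\ell$
and degree $1$ to the others. Let $\eta$ be the graded involution
induced by $r\mapsto2\ell-r$. The longest non-zero paths run from $r$ to
$2\ell-r$ and have degree $\ell-1$. The form $\lambda$ which is $1$ on
these paths and $0$ on the others is non-degenerate and satisfies
$\lambda(pq)=\lambda(q\eta(p))$. The element $z=\sum a_ib_i$ is central
of degree $1$ and is fixed by $\eta$, and $e\Pi e=\kk[z]/(z^{\ell})$ for
$e=e_\ell$.

The $m$-fold Segre power of $\Pi$ inherits $\eta$, $\lambda$, $z$ and
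$e$ as tensor powers. For $m=0$ we take this power to be
$\kk[z]/(z^\ell)$, with $\eta=1$. Let $E^{(m)}$ be its Zhang
twist~\cite{Zhang}, the same graded space with the product
$p\cdot q=p\,\eta^{\deg p}(q)$. If $\deg p+\deg q=\ell-1$ then one
degree is odd and the other, say $\deg p$, is even. Hence
\[
  \lambda(p\cdot q)=\lambda(pq)=\lambda(q\eta(p))=\lambda(q\cdot p),
\]
and $E^{(m)}$ is symmetric. The element $z^2$ is central in it, and
still $eE^{(m)}e=\kk[z]/(z^\ell)$.

\medskip
We now construct $A$. In $\OO=\kk[[x,y]]$ put
\[
  g=y^{\ell}+xy^{\ell-1},\qquad h=x^{\ell}-x^{5}y^{\ell-1}.
\]
The polynomial $s^\ell+s^{\ell-1}+\mu$ is separable for all but finitely
many $\mu\in\kk$. Choose two such values $\mu\neq\mu'$. Substituting
$y=sx$ and applying Hensel's lemma gives
\[
  g+\mu h=f_0\cdots f_{\ell-1},\qquad g+\mu'h=f_\ell\cdots f_n,\qquad
  f_i\in y-c_ix+x^5\kk[[x^4]],
\]
with distinct $c_i\in\kk$. Put $F_i=f_0\cdots f_{i-1}$ and
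$G_i=f_i\cdots f_n$. Consider the ring of $n\times n$ matrices over
$\OO$ whose $(i,j)$-entry is divisible by $F_i/F_j$ whenever $i>j$. The
matrices with $(i,j)$-entry in $(F_i,G_j)$ for all $i,j$ form an ideal,
and we let $K$ be the quotient. Thus
\[
  e_iKe_j\cong\OO/(F_{\min(i,j)},G_{\max(i,j)}).
\]
Algebras of this kind arise as stable endomorphism algebras over curve
singularities~\cite{BIKR}. For linear $f_i$ they are the central
extensions of $\Pi$ studied in~\cite{ER}.

For a regular sequence $F,G$ in $\OO$, the Grothendieck residue
$\Res_{F,G}$ is a symmetrizing form on $\OO/(F,G)$, and
$\Res_{F,G}(p)=\Res_{qF,G}(pq)=\Res_{F,qG}(pq)$ whenever these are
defined~\cite{Kunz}. Put $\lambda_K(p)=\sum_i\Res_{F_i,G_i}(p_{ii})$.
For $i\leq j$, an $(i,j)$-entry $p$ and a $(j,i)$-entry $qF_j/F_i$ pair
to $\Res_{F_i,G_j}(pq)$ in either order. So $\lambda_K$ is symmetrizing.

Filter $K$ by the order of the entries. For $i\leq j$ the initial forms
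of $F_i$ and $G_j$ are coprime, so $\gr K$ is obtained by the same
construction from the linear forms $y-c_ix$. Its highest degree is
$n-1$, and its socle lies in that degree. Total degree also defines a
$\ZZ/4$-grading of $K$. We replace $\lambda_K$ by its component
supported in degree $n-1$ modulo $4$. This does not change it on the
socle, so it remains symmetrizing.

Let $\tK$ be the double cover of $K$ with vertices $(i,\varepsilon)$,
$\varepsilon\in\{0,1\}$, in which the elements from $(i,\varepsilon)$ to
$(j,\varepsilon')$ are those of $e_iKe_j$ of degree
$\varepsilon'-\varepsilon$ modulo $2$. To such an element of order $m$
we assign the weight $(m+\varepsilon-\varepsilon')/2$. The weights give
a filtration with $\tK_{\geq\ell}=0$ and a compatible $\ZZ/2$-grading.
The form $\lambda_K$ induces a symmetrizing form on $\tK$ supported in
odd weight. Choose complements $V_i$ of $\tK_{\geq i+1}$ in
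$\tK_{\geq i}$ which have parity $i$ and are stable under multiplication
by the vertex idempotents, with these idempotents in $V_0$. For
$v\in V_i$ and $w\in V_j$ write $vw=\sum_{r\geq0}m_r(v,w)$ with
$m_r(v,w)\in V_{i+j+2r}$.

Let $d\geq3$ and $E=E^{(d-3)}$. For $t\in\kk$ let $A^t$ be the space
$\bigoplus_iV_i\otimes E_i$ with the product
\[
  (v\otimes p)(w\otimes q)
  =\sum_{r\geq0}t^r\,m_r(v,w)\otimes z^{2r}\cdot p\cdot q.
\]
It is associative because $\tK$ is associative and $z^2$ is central. We
put $A=A^1$ and $A_{\geq i}=\bigoplus_{j\geq i}V_j\otimes E_j$. Then
$A^0=\gr A$, while rescaling the $i$th summand by $(\sqrt t)^i$ shows
that $A^t\cong A$ for $t\neq0$.

The algebra $A$ is symmetric. Indeed, send $v\otimes p\in V_i\otimes E_i$
to $\lambda_K(v)\lambda(z^{\ell-1-i}\cdot p)$ for odd $i$ and to zero
for even $i$. The resulting pairing of the $i$th and $j$th summands is
\[
  \lambda_K(vw)\,\lambda(z^{\ell-1-i-j}\cdot p\cdot q)
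\]
if $i+j$ is odd and less than $\ell$, and zero otherwise. It is
symmetric and block triangular. Its blocks with $i+j=\ell-1$ are tensor
products of the non-degenerate pairings on $\gr\tK$ and $E$.

To describe $\gr A$ we recall some terminology. If $H$ is
$m$-representation-finite with $\gldim H\leq m$, its
$(m+1)$-preprojective algebra $\Pi(H)$ is the tensor algebra of the
bimodule $\Ext_H^m(\dual H,H)$. One calls $H$ $\ell$-homogeneous if
$e_v\Pi(H)$ has highest degree $\ell-1$ for every vertex $v$. Let $H'$
and $H''$ be the degree zero parts of $\gr\tK$ and $\Pi$. Thus $H''$ is
an $\ell$-homogeneous path algebra of type $\mathbb A_n$, and
$\Pi=\Pi(H'')$.

\begin{proposition}\label{prop:gr}
  The algebra $H=H'\otimes(H'')^{\otimes(d-3)}$ is $\ell$-homogeneous
  and $(d-1)$-representation-finite of global dimension at most $d-1$.
  The algebra $\gr A$ is the twist of $\Pi(H)$ by $1\otimes\eta$.
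\end{proposition}

\begin{proof}
  In this proof $f_i=y-c_ix$. Let $a_i,b_i\in\gr K$ be the matrices with
  the single entry $1$ in position $(i,i+1)$ and $f_i$ in position
  $(i+1,i)$, respectively. Then $a_ib_i=f_ie_i$ and
  $b_{i-1}a_{i-1}=f_{i-1}e_i$, so $x$ and $y$ are given by
  \[
    \xi=\sum_i\xi_i,\quad
    \xi_i=\frac{a_ib_i-b_{i-1}a_{i-1}}{c_{i-1}-c_i},\qquad
    \upsilon=\sum_i(a_ib_i+c_i\xi_i)=\sum_i(b_{i-1}a_{i-1}+c_{i-1}\xi_i).
  \]
  We claim that $\gr K$ is the path algebra on these arrows modulo the
  relations saying that $\xi$ is central. In that quotient the two
  expressions for $\upsilon$ show that $\upsilon$ is central too. Hence
  every path from $i$ to $j$ is a polynomial in $\xi,\upsilon$ times the
  shortest one. The element $f_1\cdots f_{i-1}e_i$ is the path to the
  vertex $1$ and back, and $f_0e_1=0$. So $F_ie_i=0$, and likewise
  $G_ie_i=0$. Comparing dimensions proves the claim.

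  Let $\xi_i',\xi_i''$ be the lifts of $\xi_i$ starting at $(i,0)$ and
  $(i,1)$. The lifted relations defining $\gr\tK$ are the cyclic
  derivatives of the potential $\sum_i(c_{i-1}-c_i)\xi_i'\xi_i''$. The
  arrows of weight one are the $b_i\colon(i+1,1)\to(i,0)$. They form a
  cut, that is, every term of the potential contains exactly one of
  them. A self-injective Jacobian algebra graded by a cut is the
  $3$-preprojective algebra of its degree zero part, and that part is
  $2$-representation-finite of global dimension at most
  two~\cite[Section~3, in particular Theorem~3.11]{HIb}. So
  $\gr\tK=\Pi(H')$. Its socle has weight $\ell-1$, whence $H'$ is
  $\ell$-homogeneous.

  By~\cite{HIa}, a tensor product of $\ell$-homogeneous
  $m_i$-representation-finite algebras of global dimension at most $m_i$
  has the same properties for $\sum m_i$. By the K\"unneth formula its
  preprojective algebra is the Segre product of those of the factors.
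\end{proof}

Next we construct $B$. Take a simplicial triangulation of the oriented
sphere in which every vertex has odd valency at least $5$. The
icosahedron is an example. From two examples we get a larger one by
deleting a face from each and joining the boundaries with an annulus of
six triangles, which raises six valencies by two. So there are
infinitely many.

Form the quiver whose vertices are the edges of the triangulation, with
an arrow from each edge to its successor around either endpoint. Around
a point of valency $N$ we denote the edges by $v_j$ and the arrows by
$\alpha_j\colon v_j\to v_{j+1}$, with subscripts modulo $N$. For
integers $i\leq j$ put $\pi_{i,j}=\alpha_i\cdots\alpha_{j-1}$, a path of
length $j-i$. The triangle between $v_{j-1}$ and $v_j$, with third side
$u_j$, gives a $3$-cycle
\[
  v_{j-1}\xrightarrow{\ \alpha_{j-1}\ }v_j\xrightarrow{\ \beta_j\ }u_j
  \xrightarrow{\ \gamma_j\ }v_{j-1}.
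\]
Let $W$ be the path algebra modulo the relations
\[
  \beta_j\gamma_j=\pi_{j,j+N-1},\qquad\gamma_j\alpha_{j-1}\alpha_j=0
\]
around every point. They imply $\alpha_{j-2}\alpha_{j-1}\beta_j=0$. This
is a weighted surface algebra with all weights and parameters $1$.
By~\cite[Theorems~1.1 and~1.2, Section~5]{ES} it is symmetric, and
$\Omega^4X\cong X$ for every indecomposable non-projective module $X$.
Moreover $P_v=e_vW$ has a basis consisting of $e_v$, the non-trivial
paths making less than a full turn around an endpoint of $v$, and a
socle element, which equals the full turn around either endpoint.

As the valencies are odd, $W$ is $\ZZ/2$-graded by path length and its
socle is odd. Let $B$ be the corresponding double cover. It is
self-injective and connected, and its modules are the $\ZZ/2$-graded
$W$-modules. For the icosahedron $B$ has $60$ vertices and dimension
$600$.

\medskip
Finally we construct $C$. Twisting preserves the category of graded
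modules. So the indecomposable graded projective $E^{(1)}$-modules form
the mesh category of $\ZZ\mathbb A_n$, as those of $\Pi$ do. Its objects
are the pairs $(s,r)$ with $1\leq r\leq n$ and $s\equiv r\pmod2$, its
arrows are $(s,r)\to(s+1,r\pm1)$, and its non-zero paths are given
by~\eqref{eq:mesh}. The twist changes the degree shift to
\[
  \psi(s,r)=(s+2,2\ell-r).
\]
Put $Y=(3,3)$ and $Z=(\ell+2,\ell+4)$. For each of the other
indecomposable projectives $P$, up to shift, let $T_P$ be the cone of a
minimal left $\add(Y\oplus Z)$-approximation of $P$, chosen homogeneous.
Since $E^{(1)}$ is symmetric, the mutation
$Y\oplus Z\oplus\bigoplus_PT_P$ is a basic tilting complex~\cite{AI}.
Let $C$ be its endomorphism algebra. It is graded, and it is symmetric
because it is derived equivalent to $E^{(1)}$~\cite{Rickard}.

\section{\texorpdfstring{$A$, $B$ and $C$}{A, B and C} are not orbit algebras}
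\label{sec:orbit}

The repetitive category $\rep$ of a finite-dimensional algebra $\Lambda$
has a copy of $\Lambda$ at each level $p\in\ZZ$ and a copy of
$\dual\Lambda$ from each level to the next~\cite{HW}. Thus every level
has finitely many objects and non-zero morphisms never lower the level.
The Nakayama automorphism $\Nak$ raises the level by one, and
$\rep(x,\Nak x)\neq0$. An automorphism $\varphi$ is admissible if
$\ZZ$ acts freely through $\varphi$ on isomorphism classes of objects.
It then has finitely many orbits~\cite[Lemma~3.4]{DI}. The orbit algebra
is the sum of the spaces $\rep(x,\varphi^jy)$, where $j\in\ZZ$ and $x,y$
run through representatives of the orbits.

Let $\Gamma$ be a basic algebra with vertex idempotents $e_v$. By a
grading we now mean a $\ZZ$-grading with every $e_v$ in degree zero. Two
gradings are equivalent if they differ on $e_u\Gamma e_v$ by $n_v-n_u$
for some integers $n_v$. A grading is trivial if it is equivalent to the
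one concentrated in degree zero. A cycle at $v$ is a sequence of
non-zero homogeneous elements $p_i\in e_{v_{i-1}}\Gamma e_{v_i}$,
$1\leq i\leq m$, with $v_0=v_m=v$; their product may vanish. Its degree
$\sum\deg p_i$ is the same for equivalent gradings.

Let $\rk\Gamma$ be the dimension of a maximal torus of $\Out^0(\Gamma)$,
the identity component of the outer automorphism group. This algebraic
group is invariant under derived equivalences, and under stable
equivalences of Morita type between self-injective
algebras~\cite[Section~4]{Rouquier}.

Gradings are the cocharacters of the group $G$ of automorphisms fixing
every $e_v$. The map $G^0\to\Out^0(\Gamma)$ is surjective, and its
kernel consists of the conjugations by units of $\prod e_v\Gamma e_v$.
The conjugations by $\sum t_ve_v$ with $t_v\in\kk^\times$ form the
unique maximal torus of this kernel, and its cocharacters are the
trivial gradings. Hence $\rk\Gamma=0$ exactly when all gradings are
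trivial. If $\rk\Gamma=1$, conjugacy of maximal tori shows that any two
non-trivial gradings have the same cycles with proportional degrees,
after one of them is moved by an element of $G$.

\begin{proposition}\label{prop:orbit}
  The basic algebra $\Gamma$ of an orbit algebra has a non-trivial
  grading for which no vertex has cycles of both positive and negative
  degree. In particular $\rk\Gamma\geq1$.
\end{proposition}

\begin{proof}
  Choose representatives of the objects up to isomorphism and the action
  of $\varphi$, and put $\rep(x,\varphi^jy)$ in degree $j$. A cycle of
  degree $j$ at $x$ amounts to a chain of non-zero morphisms from $x$ to
  $\varphi^jx$.

  As there are finitely many orbits, $\Nak^{m'}x\cong\varphi^j\Nak^mx$
  for some $j$ and some $m<m'$. Comparing levels gives $j\neq0$. The
  chain $\Nak^mx\to\dots\to\Nak^{m'}x$ yields a cycle of degree $j$, so
  the grading is non-trivial.

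  Suppose that $x$ has cycles of degrees $i>0$ and $-j<0$. Translating
  and concatenating, we get chains from $x$ to $\varphi^{rij}x$ and back
  for all $r>0$. These infinitely many non-isomorphic objects then lie
  on one level, which is impossible.
\end{proof}

We compare this with the gradings of our algebras.

\begin{lemma}\label{lem:grading}
  Let $\Gamma$ be $A$ or $E^{(1)}$. For every grading of $\Gamma$ the
  ideals $\Gamma_{\geq i}$ are homogeneous. After passing to an
  equivalent grading, there is $c\in\ZZ$ such that
  $\Gamma_{\geq i}/\Gamma_{\geq i+1}$ lies in degree $ci$ for all $i$.
\end{lemma}

\begin{proof}
  In both cases $\gr\Gamma$ is a twist of $\Pi(H)$, where
  $H=\Gamma/\Gamma_{\geq1}$. It is therefore generated in degrees $0$
  and $1$, and $\Gamma_{\geq i}=(\Gamma_{\geq1})^i$. Assign the height
  $i+2\varepsilon$ to the vertex $(i,\varepsilon)$ of $H'$ and
  $-|r-\ell|$ to the vertex $r$ of $H''$, and add heights in tensor
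  products. Arrows of $H$ raise the height by one. The $H$-bimodule
  $\Gamma_{\geq1}/\Gamma_{\geq2}$ is generated by tensor products of
  arrows of degree one, and these lower the height. So the nilpotent
  ideal $\Gamma_{\geq1}$ is generated by the spaces $e_u\Gamma e_v$ with
  $v$ lower than $u$. This proves the first assertion.

  Next we show that the induced grading of $H$ is trivial. An arrow
  $u\to v$ spans $e_uHe_v$ and is therefore homogeneous. The quiver of
  $H''$ is a tree. The quiver of $H'$ becomes simply connected when we
  fill in the squares formed by $a_ib_i$ and $b_{i-1}a_{i-1}$ for
  $1<i<n$. For $2\leq i\leq n-2$ the three paths
  \[
    b_{i-1}a_{i-1}a_i,\qquad a_ib_ia_i,\qquad a_ia_{i+1}b_{i+1}
  \]
  from $(i,0)$ to $(i+1,1)$ are the linear forms $y-c_{i-1}x$, $y-c_ix$
  and $y-c_{i+1}x$. They are pairwise independent in a two-dimensional
  space, so they have the same degree. Hence the two paths in each
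  square have equal degrees. The same holds for the commutativity
  squares of the tensor product. Filling in all these squares makes the
  quiver of $H$ simply connected, so its grading is trivial.

  We may thus assume that $H$ lies in degree zero. The grading then
  decomposes $\Gamma_{\geq1}/\Gamma_{\geq2}$ as an $H$-bimodule. Up to a
  twist this bimodule is $\Pi(H)_1$. As $H$ is $\ell$-homogeneous with
  $\ell>1$, the latter is a shift of the derived inverse of $\dual H$.
  Its endomorphism ring is therefore the centre $\kk$ of $H$. So it lies
  in a single degree $c$, and the rest follows by taking products.
\end{proof}

\begin{proposition}\label{prop:AB}
  We have $\rk A=\rk B=0$.
\end{proposition}

\begin{proof}
  Take a grading of $A$ as in Lemma~\ref{lem:grading}; we must show that
  $c=0$. The map $v\otimes z^i\mapsto v$ identifies the corner of $A$ at
  $e_{(\ell,0)}\otimes e$ with the even part $R$ of
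  $\OO/(F_\ell,G_\ell)=\OO/(g,h)$, filtered by half the order. Choose
  $u\in x^2+R_{\geq2}$ homogeneous of degree $c$. Since
  $x^\ell=x^5y^{\ell-1}$ in $R$, the element $u^{\ell/2}$ lies in
  $R_{\geq\ell/2+1}$, while its degree is $c\ell/2$. If $c\neq0$ it must
  vanish. Writing $\mathfrak m=(x,y)$, we then have an equation
  \[
    (x^2+u')^{\ell/2}=ph+qg
  \]
  in $\OO$ with $u'\in\mathfrak m^4$. The terms of degree $\ell$ show
  that $p$ is a unit. The left side lies in
  $\mathfrak a=(x^{\ell-4},g)+\mathfrak m^{\ell+5}$, because its terms
  with at most two factors $u'$ are divisible by $x^{\ell-4}$ and the
  others have order at least $\ell+6$. So $h\in\mathfrak a$, and hence
  $x^5y^{\ell-1}\in\mathfrak a$. By homogeneity
  $x^5y^{\ell-1}\in(x^{\ell-4},g)$. But the monomials $x^iy^j$ with
  $i<\ell-4$ and $j<\ell$ form a basis modulo this ideal, and
  $5<\ell-4$. Thus $c=0$.

  Now take a grading of $B$. Two distinct edges share at most one
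  endpoint and the socle of $W$ is odd, so each $e_uBe_v$ has dimension
  at most one. Hence all non-zero paths are homogeneous. Let $w$ be the
  degree function on arrows, $\iota$ the covering involution, and
  $\omega(u)$ the degree of the socle of $e_uB$. For an arrow
  $\delta\colon u\to v$ there is a path $q$ such that $\delta q$ and
  $q\,\iota(\delta)$ both lift full turns. Therefore
  \[
    w(\delta)-w(\iota\delta)=\omega(u)-\omega(v),
  \]
  and $w-w\iota$ is a coboundary.

  The function $w+w\iota$ descends to the quiver of $W$. By the first
  defining relation, it has the same sum on the $3$-cycle of a triangle
  as on the full turn around any vertex of that triangle. So all these
  sums have a common value $s$. Every arrow lies in exactly one such
  $3$-cycle and exactly one full turn, and the triangulation has more
  faces than vertices. Summing over all arrows therefore gives $s=0$.
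  The $3$-cycles and full turns bound the regions into which the quiver
  cuts the sphere, so $w+w\iota$ is a coboundary as well. Hence so are
  $2w$ and $w$.
\end{proof}

\begin{proposition}\label{prop:C}
  The algebra $C$ is not Morita equivalent to an orbit algebra.
\end{proposition}

\begin{proof}
  A torus of automorphisms of $E^{(1)}$ fixing the vertex idempotents
  preserves the filtration and acts faithfully on the associated graded
  algebra. So Lemma~\ref{lem:grading} gives $\rk E^{(1)}=1$, and hence
  $\rk C=1$. By Proposition~\ref{prop:orbit} and the remark preceding
  it, it suffices to find cycles of both signs at one vertex for the
  given grading of $C$. At $Z$ the socle gives a cycle of degree
  $\ell-1$.

  Put $X=(0,2)$. By~\eqref{eq:mesh} there are non-zero morphisms
  $X\to Y$ and $X\to Z$. The shifts of $Y$ and $Z$ are
  \[
    (3+4j,3),\quad(1+4j,2\ell-3),\quad(\ell+2+4j,\ell+4),\quad
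    (\ell+4j,\ell-4)\qquad(j\in\ZZ).
  \]
  The intermediate objects on paths from $X$ to $Y$ are $(1,1)$,
  $(1,3)$, $(2,2)$ and $(2,4)$. Those on the path from $X$ to $Z$ are
  the $(s,s+2)$ with $0<s<\ell+2$. None of them is a shift of $Y$ or
  $Z$. So both $Y$ and $Z$ are summands of the target of the minimal
  approximation of $X$, and in particular there is a non-zero morphism
  $Z\to T_X$.

  A path to $\psi^{-1}Z=(\ell,\ell-4)$ has three downward steps if it
  starts at $X$, and two if it starts at $Y$. By~\eqref{eq:mesh} we get
  $\Hom(X,\psi^{-1}Z)=0$ and $\Hom(Y,\psi^{-1}Z)\neq0$. Projecting to
  the summand $Y$ thus gives a non-zero morphism $T_X\to\psi^{-1}Z$.
  Together the two morphisms form a cycle of degree $-1$ at $Z$.
\end{proof}

By Propositions~\ref{prop:orbit} and~\ref{prop:AB} and the invariance of
$\Out^0$, neither $A$ nor $B$ is derived equivalent or stably equivalent
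of Morita type to an orbit algebra. In view of Proposition~\ref{prop:C},
Theorem~\ref{thm:main} follows once we know that $A$ is
$d$-representation-finite and that $B$ and $C$ are
$2$-representation-finite.

\section{Constructing the cluster-tilting modules}
\label{sec:RF}

For $A$ and $C$ we use two known results. The first is Iyama's
criterion~\cite[Theorem~5.1(3)]{Iyama}: a generator--cogenerator $M$ is
$d$-cluster-tilting exactly when $\Ext^i(M,M)=0$ for $0<i<d$ and
$\gldim\End(M)\leq d+1$. The second is due to Iyama and
Oppermann~\cite{IO}; see also~\cite{Yamaura} and the introduction
of~\cite{CIM}. If $H$ is $(d-1)$-representation-finite of global
dimension at most $d-1$, then
\[
  \Pi(H)\otimes_H\Pi(H)\cong\bigoplus_{i\geq0}\Pi(H)_{\geq i}
\]
is a $d$-cluster-tilting $\Pi(H)$-module.

\begin{theorem}\label{thm:AC}
  The $A$-module $\bigoplus_{i=0}^{\ell-1}A_{\geq i}$ is
  $d$-cluster-tilting, and $C$ is $2$-representation-finite.
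\end{theorem}

\begin{proof}
  For a graded module $M$, the conditions in Iyama's criterion depend
  only on the category of graded modules and its subcategory
  $\add\{M(j):j\in\ZZ\}$. Twisting is an equivalence of graded module
  categories, and it takes the shifted truncations of an algebra to
  those of its twist. So the sum of the truncations is
  $2$-cluster-tilting over $E^{(1)}$ and, by Proposition~\ref{prop:gr},
  $d$-cluster-tilting over $A^0$. The stable categories of $C$ and
  $E^{(1)}$ are triangle equivalent~\cite{Rickard}, which proves the
  assertion about $C$.

  The algebras $A^t$ and the modules $M^t=\bigoplus_iA^t_{\geq i}$ are
  the fibres of an algebra and a module that are free of finite rank
  over $\kk[t]$. A free resolution of this module yields a complex of
  finite free $\kk[t]$-modules whose fibre at $t$ computes
  $\Ext^*_{A^t}(M^t,M^t)$. Near $t=0$ the rank of each differential is
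  at least its rank at $0$. Exactness in degrees $1,\dots,d-1$ therefore
  persists on a Zariski neighbourhood of $0$, and it forces the first
  differential to have constant rank there. Thus the algebras
  $\End(M^t)$ form a flat family near $0$.

  As $\kk$ is algebraically closed, an algebra has global dimension at
  most $d+1$ exactly when the syzygy $\Omega^{d+1}$ in its bar
  resolution is a projective bimodule. This means that
  $\Ext^1(\Omega^{d+1},\Omega^{d+2})=0$, which is an open condition by
  the same rank argument. So the generator--cogenerator $M^t$ satisfies
  Iyama's criterion for some $t\neq0$. The isomorphism $A^t\cong A$
  takes it to $M^1$.
\end{proof}

For $B$ we argue directly in the stable category of $\ZZ/2$-graded
$W$-modules. Write $X(1)$ for the parity shift and put
$\sigma X=\Omega^{-1}X(1)$. Since $W$ is symmetric with odd socle,
$\sigma^{-1}$ is a Serre functor. Hence
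\begin{equation}\label{eq:serre}
  \dual\sHom(X,\sigma^rX'(1))\cong\sHom(X',\sigma^{-r-1}X(1)).
\end{equation}
Call $X$ and $X'$ compatible if these spaces vanish for all $r\in\ZZ$,
or equivalently if $\Ext^1(X,\sigma^rX')=0$ for all $r$. This is a
symmetric relation.

Around a point of valency $N$, and for $j-i\in\{0,2,\dots,N-3\}$, put
\[
  U_{i,j}=P_{v_i}/(\beta_iW+\pi_{i,j+1}W).
\]
This module is uniserial with the distinct composition factors
$v_i,\dots,v_j$, so its endomorphism ring is $\kk$. Its top and socle
are even. We call these finitely many modules strings. They include all
even simple modules.

\begin{lemma}\label{lem:strings}
  Every string $U$ satisfies $\sigma^4U\cong U$ and is compatible with
  itself and with every even simple module $S$.
\end{lemma}

\begin{proof}
  Let $U=U_{i,j}$. There are no non-zero homomorphisms $U\to U(1)$,
  $U\to S(1)$ or $S\to U(1)$. The module $\Omega U$ is minimally
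  generated by the odd elements $\beta_i$ and $\pi_{i,j+1}$. They end at
  $u_i$ and $v_{j+1}$, which are not composition factors of $U$. So
  $\Ext^1(U,U)=\Ext^1(U,S)=0$. Reversing the orientation of the sphere
  gives $W^{\mathrm{op}}$, so dually $\Ext^1(S,U)=0$.
  By~\eqref{eq:serre} this proves the required vanishing for
  $-2\leq r\leq1$, and only periodicity remains.

  Since $\Omega^4U\cong U$ as an ungraded module, $\Omega^2U$ is
  isomorphic to $\Omega^{-2}U$ or to its parity shift. We have just seen
  that $\Omega^{-1}U$ has odd socle, so $\Omega^{-2}U$ has even top. On
  the other hand $\Omega^2U$ contains the even element
  $(\gamma_i,-\pi_{j+1,i+N-1})$ of the projective cover of $\Omega U$.
  This element is not in the square of the radical of that cover, so it
  survives in the top of $\Omega^2U$. Hence
  $\Omega^2U\cong\Omega^{-2}U$.
\end{proof}

Let $\mathcal X$ be the additive closure, in the stable category, of the
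objects $\sigma^rU$ with $U$ a string. It has finitely many
indecomposable objects.

\begin{lemma}\label{lem:cones}
  For every string $U$ there are morphisms $U\to L\to\sigma^{-1}U$ with
  the following properties.
  \begin{enumerate}
  \item The cone of the first is an iterated extension of objects
    $\sigma^rS(1)$ with $S$ even simple.
  \item The cone of the second lies in $\mathcal X$ and has no summand
    isomorphic to $\sigma^{-1}U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $U=U_{i,j}$ and let $N'$ be the valency of the other endpoint of
  $v_i$. Suppose first that $i=j$. Then $\sigma^{-1}U=\rad P_{v_i}(1)$
  has socle $U$, and we let $L$ be its second socle. The quotient $L/U$
  is a sum of two odd simples. The quotient $\sigma^{-1}U/L$ is a sum of
  two strings, of lengths $N-2$ and $N'-2$. Neither is isomorphic to
  $\sigma^{-1}U$, whose top is not simple.

  Now let $j\geq i+2$. The even generators $x_1=\beta_i$ and
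  $x_2=\pi_{i,j+1}$ of $\sigma^{-1}U$ satisfy
  \begin{equation}\label{eq:pres}
    x_1\gamma_i=x_2\pi_{j+1,i+N-1},\qquad x_2\beta_{j+1}=0.
  \end{equation}
  These are defining relations. Indeed, in the module they present,
  $x_2W$ is spanned by the $x_2\pi_{j+1,r}$ with $j<r\leq i+N$, because
  $\gamma_i\alpha_{i-1}\alpha_i=0$. The quotient by $x_2W$ is a quotient
  of $P_{u_i}/\gamma_iW$, which has dimension $N'-1$. The total is at
  most $N+N'-(j-i+1)=\dim\Omega U$.

  Put $L=U_{i-1,j-1}(1)$. There is a map $U\to L$ with image $\rad L$.
  Its kernel is an even simple $S$ and its cokernel is an odd simple.
  Its cone is thus an extension of that odd simple by
  $\Omega^{-1}S=\sigma S(1)$, which proves (1).

  Define $L\to\sigma^{-1}U$ by sending the generator to
  $x_1\gamma_i=\pi_{i,i+N-1}$, which is annihilated by $\beta_{i-1}$ and
  $\pi_{i-1,j}$. The injective hull of $L$ is $P_{v_{j-1}}$, with even
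  generator $x_3$, and $L$ is generated in it by $x_3\pi_{j-1,i+N-1}$.
  The cone is the pushout. It has generators $x_1,x_2,x_3$, subject
  to~\eqref{eq:pres} and
  \[
    x_1\gamma_i=x_3\pi_{j-1,i+N-1}.
  \]
  Replace $x_2$ by $x_2'=x_2-x_3\alpha_{j-1}\alpha_j$. As
  $\alpha_{j-1}\alpha_j\beta_{j+1}=0$, the relations~\eqref{eq:pres}
  become $x_2'\pi_{j+1,i+N-1}=x_2'\beta_{j+1}=0$. So the cone is the
  direct sum of the string $U_{j+1,i+N-2}$ and the cokernel $J$ of
  \[
    P_{v_{i-1}}(1)\longrightarrow P_{u_i}\oplus P_{v_{j-1}},\qquad
    p\longmapsto(\gamma_ip,\,-\pi_{j-1,i+N-1}\,p).
  \]
  The basis of $P_{v_{i-1}}$ shows that the kernel of the first
  component is spanned by the $\pi_{i-1,r}$ with $r\geq i+1$. The second
  component kills such a path exactly when $r\geq j$. Hence the kernel
  of the map is the string $U_{j,i+N-1}$, and $J$ is stably isomorphic
  to $\Omega^{-2}U_{j,i+N-1}=\sigma^2U_{j,i+N-1}$.

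  Finally, the indecomposable module $\sigma^{-1}U$ has top at $u_i$ and
  $v_{j+1}$. The string $U_{j+1,i+N-2}$ has simple top, and $J$ has top
  at $u_i$ and $v_{j-1}$. So $\sigma^{-1}U$ is a summand of neither.
\end{proof}

By Lemma~\ref{lem:strings} the even simples are pairwise compatible, so
they are contained in a maximal set $\mathcal M$ of pairwise compatible
strings.

\begin{theorem}\label{thm:B}
  For every such $\mathcal M$ the $B$-module
  \[
    M=B\oplus\bigoplus_{U\in\mathcal M}\ \bigoplus_{r=0}^{3}\sigma^rU
  \]
  is $2$-cluster-tilting.
\end{theorem}

\begin{proof}
  We first show that an indecomposable non-projective module $X$ which
  is compatible with all even simples lies in $\mathcal X$. Suppose not.
  Let $U$ be a string and let $f\colon\sigma^{-1}U\to X$ be a stable
  morphism. If the composite
  \[
    U\longrightarrow L\longrightarrow\sigma^{-1}U\xrightarrow{\ f\ }X
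  \]
  were non-zero, Serre duality would give $f'\colon X\to\sigma^{-1}U$
  with $f'f\neq0$. As $\End(U)=\kk$, the morphism $f$ would split and
  $X$ would lie in $\mathcal X$. So the composite vanishes, and $L\to X$
  factors through the cone of $U\to L$. By Lemma~\ref{lem:cones}(1) and
  compatibility, $L\to X$ is then zero. By Lemma~\ref{lem:cones}(2) it
  follows that $f$ factors through a radical morphism of $\mathcal X$.

  The same argument applies to every $\sigma^rX$. Hence every morphism
  from an object of $\mathcal X$ to $X$ factors through a radical
  morphism of $\mathcal X$. This radical is nilpotent, so iterating
  gives $\sHom(\mathcal X,X)=0$. In particular no even simple has a
  non-zero stable morphism to $X$, and by compatibility no odd simple
  has one. But the inclusion of a simple submodule of $X$ is stably
  non-zero, a contradiction.

  Now let $X$ be any indecomposable non-projective module. Each of the
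  conditions $\Ext^1(M,X)=0$ and $\Ext^1(X,M)=0$ says that $X$ is
  compatible with every member of $\mathcal M$. This holds when
  $X\in\add M$. Conversely, if it holds then $X\cong\sigma^rU$ for a
  string $U$, by the first part. This string is compatible with
  $\mathcal M$ and, by Lemma~\ref{lem:strings}, with itself. Maximality
  gives $U\in\mathcal M$, so $X\in\add M$.
\end{proof}

Theorems~\ref{thm:AC} and~\ref{thm:B} complete the proof of
Theorem~\ref{thm:main}. The algebras $A$ and $C$ have $2n^{d-2}$ and $n$
simple modules, and $B$ has two for each edge of the triangulation, so
all three families are infinite.

\end{document}
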